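\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[vmargin=1in, hmargin=1.25in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\cl}{cl}
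\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\newcommand{\vcd}{\mathrm{vcd}}
\newcommand{\RH}{\widetilde{\HH}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Tits}{\mathcal{T}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\oX}{\overline{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\size}[1]{\lVert #1\rVert}
\newcommand{\p}[1]{\medskip\noindent\textbf{#1.}}

\title{A Euclidean algorithm for the top-dimensional\\ cohomology of $\GL_n(\cO)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $\cO$ be a number ring with a unit of norm $-1$. Putman and Studenmund proved that the rational cohomology of $\GL_n(\cO)$ vanishes in its virtual cohomological dimension when $n$ is even and at most the number of infinite places. We give a short proof that works for every even $n$. It runs the Ash--Rudolph algorithm while ignoring the primes modulo which a fixed unit has odd order. We also include short proofs of their nonvanishing theorem and their formula for the dualizing module.
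\end{abstract}

\tableofcontents

\section{Introduction}
\label{section:introduction}

Fix a number field $K$ with $r$ real places and $s$ complex places. Write $\cO$ for its ring of integers, $\cl(\cO)$ for its class group, and $\vcd$ for the virtual cohomological dimension of $\GL_n(\cO)$. Our main purpose is to give a simple proof of the first of the following two theorems.

\begin{maintheorem}[Vanishing]
\label{maintheorem:vanishing}
If $n$ is even and some unit of $\cO$ has norm $-1$, then $\HH^{\vcd}(\GL_n(\cO);\Q)=0$.
\end{maintheorem}

\begin{maintheorem}[Nonvanishing]
\label{maintheorem:nonvanishing}
If $n$ is odd or every unit of $\cO$ has norm $1$, then $\dim \HH^{\vcd}(\GL_n(\cO);\Q) \geq (|\cl(\cO)|-1)^{n-1}$.
\end{maintheorem}

Both are due to Putman--Studenmund \cite{PutmanStudenmund}, except that they prove Theorem \ref{maintheorem:vanishing} under the extra hypothesis $r+s \geq n$ and ask whether it is needed. Our proof shows that it is not.

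\begin{remark}
Theorem \ref{maintheorem:vanishing} was known for all even $n$ when $\cO$ is Euclidean \cite{LeeSzczarba}, and more generally when $\cO$ has class number one \cite{ChurchFarbPutman}. The first open case singled out in \cite{PutmanStudenmund} is $\GL_4$ of a real quadratic ring with nontrivial class group. An example is $\Z[\sqrt{10}]$, where $3+\sqrt{10}$ has norm $-1$ and we obtain $\HH^{16}(\GL_4(\Z[\sqrt{10}]);\Q)=0$.
\end{remark}

\p{The Steinberg module}
The Tits building $\Tits_n(K)$ is the complex of flags of nonzero proper subspaces of $K^n$. It has dimension $n-2$, and its group of top-dimensional reduced cycles is the Steinberg module $\St_n(K) = \RH_{n-2}(\Tits_n(K);\Z)$. In particular, $\St_1(K)=\Z$. A matrix $B \in \GL_n(K)$ with columns $v_1,\ldots,v_n$ determines the \emph{apartment class}
\begin{equation}
\label{eqn:apartment}
[B] = [v_1,\ldots,v_n] = \sum_{\sigma \in S_n} \operatorname{sgn}(\sigma)\,\bigl(\langle v_{\sigma(1)}\rangle \subset \cdots \subset \langle v_{\sigma(1)},\ldots,v_{\sigma(n-1)}\rangle\bigr) \in \St_n(K).
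\end{equation}
This class is alternating in the $v_i$ and is unchanged when they are rescaled. By the Solomon--Tits theorem \cite{Solomon}, the building has the homotopy type of a wedge of $(n-2)$-spheres, and the apartment classes generate $\St_n(K)$.

\p{Duality}
Borel--Serre \cite{BorelSerre} showed that $\GL_n(\cO)$ is a virtual duality group with
\[\vcd = r\binom{n+1}{2} + sn^2 - n.\]
The remaining main theorem of \cite{PutmanStudenmund} describes its dualizing module. Define $\chi\colon \GL_n(\cO) \to \{\pm 1\}$ by $\chi(g) = N_{K/\Q}(\det g)$, and let $\Z_\chi$ and $\Q_\chi$ be $\Z$ and $\Q$ with $\GL_n(\cO)$ acting through $\chi$.

\begin{maintheorem}[Dualizing module]
\label{maintheorem:dualizing}
The virtual dualizing module of $\GL_n(\cO)$ is $\fD = \St_n(K) \otimes (\Z_\chi)^{\otimes(n-1)}$. That is, suppose $G < \GL_n(\cO)$ has finite index and the orders of its finite subgroups are invertible in a commutative ring $R$. Then
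\[\HH^{\vcd-i}(G;M) \cong \HH_i(G;\fD \otimes M)\]
for every $R[G]$-module $M$ and every $i$.
\end{maintheorem}

The group we care about is therefore a group of coinvariants:
\begin{equation}
\label{eqn:coinvariants}
\HH^{\vcd}(\GL_n(\cO);\Q) \cong \bigl(\St_n(K) \otimes (\Q_\chi)^{\otimes(n-1)}\bigr)_{\GL_n(\cO)}.
\end{equation}

\p{The earlier proof}
Let $n$ be even. Putman--Studenmund observe that if $B \in \GL_n(\cO)$, then $[B]$ dies in \eqref{eqn:coinvariants}, since one can scale a column of $B$ by a unit of norm $-1$. However, these integral classes do not generate $\St_n(K)$ when the class group is nontrivial \cite[Theorem B]{ChurchFarbPutman}.

They therefore take another route. A sequence of spectral sequence arguments reduces the theorem to statements about the homology of flag stabilizers in degrees up to $n-1$. They handle the unipotent radicals by computing the Zariski closure of the units, which is where $r+s \geq n$ enters. They handle the Levi factors using equivariant homology and a Cohen--Macaulay theorem of Church--Farb--Putman \cite{ChurchFarbPutman} for complexes of partial bases. That theorem in turn rests on work of Bass--Milnor--Serre, Vaserstein, and Liehl on congruence subgroups. We know of no other proof in the literature.

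\p{Our proof}
We return to their first observation and note that it needs much less than $B \in \GL_n(\cO)$. Fix a unit $\eps$ of norm $-1$. The linear map that scales one column of an integral matrix $B$ by $\eps^k$ and fixes the others lies in $\GL_n(\cO)$ as soon as $\eps^k \equiv 1$ modulo $\det B$. If $k$ is odd, it kills $[B]$. So the odd primes modulo which $\eps$ has odd order do no harm in $\det B$, and we may treat them as units. For a suitable $\eps$ there are enough of these primes to allow division with remainder, and a Euclidean algorithm then removes all other primes from $\det B$.

Beyond duality and Solomon--Tits, this uses three textbook results: Dirichlet's unit theorem, the existence of ray class fields, and Chebotarev's theorem for abelian extensions. It involves no spectral sequences, no higher group homology, and no complexes of partial bases.

\p{Sources of the ideas}
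The algorithm is the one Ash--Rudolph \cite{AshRudolph} gave for Euclidean rings. Versions for Chevalley groups over Euclidean rings, which like ours treat one prime at a time, are in \cite{Toth, Gentili}. Using Chebotarev's theorem to find remainders modulo which a unit has controlled order is a familiar device in work on division chains and bounded generation; see Cooke--Weinberger \cite{CookeWeinberger}, Lenstra \cite{Lenstra}, and Morgan--Rapinchuk--Sury \cite{MorganRapinchukSury}. We need only the parity of that order, so no Riemann hypothesis is involved.

We prove Theorems \ref{maintheorem:nonvanishing} and \ref{maintheorem:dualizing} as well, so that nothing from \cite{PutmanStudenmund} or \cite{ChurchFarbPutman} is assumed. Our proof of Theorem \ref{maintheorem:dualizing} is that of \cite{PutmanStudenmund}, shortened by using a linear model for the symmetric space. For Theorem \ref{maintheorem:nonvanishing}, the paper \cite{PutmanStudenmund} quotes a surjectivity result of \cite{ChurchFarbPutman}. We use the same map, but replace their cancellation argument with an induction on $n$.

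\p{Outline}
Section \ref{section:dualizing} proves Theorem \ref{maintheorem:dualizing}. Sections \ref{section:reductioni} and \ref{section:reductionii} reduce Theorem \ref{maintheorem:vanishing} to a division lemma, which is proved in \S\ref{section:division}. Section \ref{section:nonvanishing} proves Theorem \ref{maintheorem:nonvanishing} and is independent of \S\S\ref{section:reductioni}--\ref{section:division}.

\section{Computing the dualizing module}
\label{section:dualizing}

Theorem \ref{maintheorem:dualizing} follows from Poincar\'e--Lefschetz duality once we know how $\GL_n(\cO)$ acts on the orientations of its symmetric space.

\p{The space}
Let $V$ be the real vector space of tuples consisting of $r$ real symmetric and $s$ complex Hermitian $n \times n$ matrices. The group
\[\GL_n(K \otimes \R) = \GL_n(\R)^r \times \GL_n(\bbC)^s\]
acts linearly on $V$, by $A \mapsto gAg^*$ in each factor. Let $V^+$ be the open convex cone of positive definite tuples, and set $X = V^+/\R_{>0}$. This is the quotient of $\GL_n(K \otimes \R)$ by a maximal compact subgroup and the real scalars. It is a contractible manifold of dimension
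\[d = r\binom{n+1}{2} + sn^2 - 1 = \vcd + n - 1.\]

\begin{theorem}[{Borel--Serre \cite[7.1, 8.4.2, 9.3]{BorelSerre}}]
\label{theorem:borelserre}
The space $X$ is the interior of a manifold with corners $\oX$, and the action of $\GL_n(\cO)$ extends to a smooth, proper, cocompact action on $\oX$. There is a homotopy equivalence $\partial \oX \simeq \Tits_n(K)$ that is $\GL_n(\cO)$-equivariant on homology.
\end{theorem}

\begin{lemma}
\label{lemma:orientation}
An element $g \in \GL_n(\cO)$ multiplies the orientation of $X$ by $\chi(g)^{n-1}$.
\end{lemma}
\begin{proof}
Since $g$ preserves the radial vector field on $V^+$, it acts on the orientation of $X$ by the sign of its determinant on $V$. This sign is a locally constant character of $\GL_n(K \otimes \R)$, so it is trivial on the complex factors. In a real factor, $\diag(-1,1,\ldots,1)$ negates $n-1$ of the coordinates of a symmetric matrix and fixes the rest. The sign is thus $\prod_\tau \operatorname{sgn}(\tau(\det g))^{n-1}$, with $\tau$ running over the real embeddings of $K$. This equals $\chi(g)^{n-1}$.
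\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem:dualizing}]
Poincar\'e--Lefschetz duality, Lemma \ref{lemma:orientation}, Theorem \ref{theorem:borelserre}, and the contractibility of $\oX$ give equivariant isomorphisms
\[\HH^k_c(\oX;R) \cong \HH_{d-k}(\oX,\partial\oX;R) \otimes (\Z_\chi)^{\otimes(n-1)} \cong \RH_{d-k-1}(\Tits_n(K);R) \otimes (\Z_\chi)^{\otimes(n-1)}.\]
By Solomon--Tits, this is the free $R$-module $\fD \otimes R$ for $k = \vcd$ and is zero otherwise.

Triangulate $\oX$ equivariantly \cite{Illman}. Each chain module $C_k = C_k(\oX;R)$ is a finite sum of modules induced from sign characters of finite subgroups of $G$. The orders of these subgroups are invertible in $R$, so $C_k$ is a finitely generated projective $R[G]$-module. Its dual $\Hom_{R[G]}(C_k,R[G])$ is the module $C^k_c$ of finitely supported cochains \cite[\S VIII.7]{Brown}. Hence $\HH^*(G;M)$ is the cohomology of
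\[\Hom_{R[G]}(C_\bullet,M) \cong C_c^\bullet \otimes_{R[G]} M.\]
Now $C_c^\bullet$ is a bounded complex of projectives whose only cohomology is $\fD \otimes R$ in degree $\vcd$. Its exact tail above that degree splits off, leaving a projective resolution of $\fD \otimes R$. Therefore
\[\HH^{\vcd-i}(G;M) \cong \Tor_i^{R[G]}(\fD \otimes R,M) \cong \HH_i(G;\fD \otimes M),\]
where the last step uses that $\fD \otimes R$ is free over $R$.
\end{proof}

\section{Reduction I: apartments with good determinant}
\label{section:reductioni}

We now reduce Theorem \ref{maintheorem:vanishing} to finding a suitable generating set for $\St_n(K)$. From here through \S\ref{section:division}, assume that $\cO$ has a unit of norm $-1$. Such a unit is negative under some real embedding, so $r \geq 1$.

\p{Choosing the unit}
If $K = \Q$, let $\eps = -1$. Otherwise $r+s \geq 2$, and by Dirichlet's unit theorem the group $\cO^\times/(\cO^\times)^2$ has order $2^{r+s} \geq 4$. Half of its elements have norm $-1$, so one of those differs from the class of $-1$. Let $\eps$ represent it. In both cases, $\eps$ is a unit of norm $-1$, and
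\begin{equation}
\label{eqn:nonsquare}
\text{$-\eps$ is not a square in $K$ unless $K = \Q$.}
\end{equation}

\begin{definition}
A nonzero prime $\fp$ of $\cO$ is \emph{good} if $\fp \nmid 2$ and $\eps$ has odd order in $(\cO/\fp)^\times$. Otherwise it is \emph{bad}. The \emph{size} of $c \in K^\times$ is
\[\size{c} = \prod_{\fp \text{ bad}} |\cO/\fp|^{\ord_\fp(c)},\]
and $\size{0}=0$.
\end{definition}

Size is multiplicative. The size of a nonzero element of $\cO$ is a positive integer, and it equals $1$ exactly when all primes dividing the element are good.

\p{The reduction}
The generating set we need is given by the next proposition, which is proved in \S\ref{section:reductionii}.

\begin{proposition}
\label{proposition:generate}
For $n \geq 2$, the abelian group $\St_n(K)$ is generated by the classes $[B]$ with $B \in \Mat_n(\cO)$ and $\size{\det B} = 1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{maintheorem:vanishing}, assuming Proposition \ref{proposition:generate}]
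Let $B$ be as in the proposition and set $\delta = \det B$. Since $n$ is even, by \eqref{eqn:coinvariants} it suffices to show that $[B] \otimes 1$ vanishes in the $\GL_n(\cO)$-coinvariants of $\St_n(K) \otimes \Q_\chi$.

For a good prime $\fq$ and $e \geq 1$, the kernel of $(\cO/\fq^e)^\times \to (\cO/\fq)^\times$ has odd order $|\cO/\fq|^{e-1}$, so $\eps$ has odd order modulo $\fq^e$. All primes dividing $\delta$ are good, so there is an odd $k$ with $\eps^k \equiv 1 \pmod{\delta}$. Writing $\adj(B) = \delta B^{-1}$ for the adjugate matrix, set
\[g = B \diag(\eps^k,1,\ldots,1) B^{-1} = 1 + \frac{\eps^k-1}{\delta}\, B \diag(1,0,\ldots,0) \adj(B).\]
The second expression shows that $g$ has entries in $\cO$, and the first shows that $\det g = \eps^k$. Thus $g \in \GL_n(\cO)$ and $\chi(g) = (-1)^k = -1$. Since $g$ rescales the first column of $B$ and fixes the others, it fixes $[B]$. Hence $g([B] \otimes 1) = -[B] \otimes 1$, and $[B] \otimes 1$ is zero in the coinvariants.
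\end{proof}

\section{Reduction II: shrinking the determinant}
\label{section:reductionii}

This section reduces Proposition \ref{proposition:generate} to a form of division with remainder.

\p{The apartment relation}
We first recall a standard relation \cite{AshRudolph, LeeSzczarba}. Given any nonzero $v_1,\ldots,v_n \in K^n$, the rule $J \mapsto \langle v_j \mid j \in J\rangle$ maps the barycentric subdivision of $\partial\Delta^{n-1}$ to $\Tits_n(K)$. Let $[v_1,\ldots,v_n]$ be the image of the fundamental class. For a basis this is \eqref{eqn:apartment}. For dependent vectors it is zero, since the map lands in a cone with apex $\langle v_1,\ldots,v_n\rangle$.

Given one more nonzero vector $w$, the same rule applied to $w,v_1,\ldots,v_n$ defines a map on the subdivided $(n-2)$-skeleton of $\Delta^n$. The identity $\partial\partial\Delta^n = 0$ then becomes
\begin{equation}
\label{eqn:relation}
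[v_1,\ldots,v_n] = \sum_{i=1}^n [v_1,\ldots,v_{i-1},w,v_{i+1},\ldots,v_n].
\end{equation}

\p{The reduction}
We will choose $w$ using the following lemma, which is proved in \S\ref{section:division}.

\begin{lemma}[Division]
\label{lemma:division}
Let $\fp$ be a bad prime and let $c \in \fp^{-1}$. Then $\size{c-t}<1$ for some $t \in \cO$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{proposition:generate}, assuming Lemma \ref{lemma:division}]
By Solomon--Tits and clearing denominators, $\St_n(K)$ is generated by the classes $[B]$ with $B \in \Mat_n(\cO)$ and $\det B \neq 0$. We induct on the positive integer $\size{\det B}$. If it is $1$, then $[B]$ is one of the proposed generators.

Otherwise, some bad prime $\fp$ divides $\det B$. Then $B$ is singular modulo $\fp$, so there is $a \in \cO^n \setminus \fp\cO^n$ with $Ba \in \fp\cO^n$. Multiplying $a$ by an element of $\fp^{-1} \setminus \cO$ gives a vector $c = (c_1,\ldots,c_n)$ with
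\[c_i \in \fp^{-1} \text{ for all $i$}, \qquad c \notin \cO^n, \qquad Bc \in \cO^n.\]
These three conditions persist when we translate $c$ by an element of $\cO^n$. By Lemma \ref{lemma:division}, we may therefore also assume that $\size{c_i}<1$ for all $i$.

Let $B_i \in \Mat_n(\cO)$ be the result of replacing the $i$th column of $B$ by the nonzero vector $w = Bc$. Then $\det B_i = c_i \det B$, and \eqref{eqn:relation} says that
\[[B] = [B_1] + \cdots + [B_n].\]
If $c_i = 0$, then $[B_i]=0$. If $c_i \neq 0$, then $0 < \size{\det B_i} < \size{\det B}$ and the inductive hypothesis applies to $[B_i]$.
\end{proof}

\section{Division with remainder}
\label{section:division}

It remains to prove Lemma \ref{lemma:division}. The point is that products of good primes fill out every ray class.

\p{Ray classes}
For a nonzero prime $\fp$, let $\cl_\fp(\cO)$ be the group of fractional ideals prime to $\fp$, modulo the ideals $x\cO$ with $\ord_\fp(x-1) \geq 1$. We impose no sign conditions on $x$. This group is finite. We use two standard facts, both stated in \cite[\S 8]{Cox}.
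\begin{itemize}
\item (Ray class field.) There is a finite abelian extension $F/K$, unramified outside $\fp$, such that sending a prime to its Frobenius element defines an isomorphism $\cl_\fp(\cO) \cong \Gal(F/K)$. The infinite places are unramified: every real embedding of $K$ extends to a real embedding of $F$.
\item (Chebotarev.) If $L/K$ is a finite abelian extension, then each element of $\Gal(L/K)$ is the Frobenius element of infinitely many primes of $\cO$.
\end{itemize}

\begin{lemma}
\label{lemma:rayclass}
Assume that $K \neq \Q$ and let $\fp$ be a bad prime. Then every class in $\cl_\fp(\cO)$ contains a product of good primes.
\end{lemma}
\begin{proof}
As $\cl_\fp(\cO)$ is finite, it suffices to show that good primes generate it. Let $F$ be the ray class field and let $L = F(\sqrt{\eps},\sqrt{-1})$, which is abelian over $K$. Set
\[G = \Gal(L/K(\sqrt{\eps})) \qquad \text{and} \qquad \Sigma = \{\sigma \in G \mid \sigma(\sqrt{-1}) = -\sqrt{-1}\}.\]
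Some real embedding of $K$ makes $\eps$ negative. It extends to a real embedding of $F$, so $\sqrt{\eps} \notin F$. Thus $F \cap K(\sqrt{\eps}) = K$, and $G$ surjects onto $\Gal(F/K)$.

Since $K$ has a real embedding and \eqref{eqn:nonsquare} holds, neither $-1$ nor $-\eps$ is a square in $K$. Hence $\sqrt{-1} \notin K(\sqrt{\eps})$. So $\Sigma$ is the complement of a proper subgroup of $G$, and therefore generates $G$. Its image thus generates $\Gal(F/K) \cong \cl_\fp(\cO)$.

By Chebotarev, each $\sigma \in \Sigma$ is the Frobenius element of a prime $\fq \nmid 2\fp$, and it is enough to check that $\fq$ is good. Let $q = |\cO/\fq|$. Modulo a prime above $\fq$, the automorphism $\sigma$ raises integers to the $q$th power. It fixes $\sqrt{\eps}$ and negates $\sqrt{-1}$, so
\[\eps^{(q-1)/2} \equiv 1 \qquad \text{and} \qquad (-1)^{(q-1)/2} \equiv -1 \pmod{\fq}.\]
By the second congruence, $(q-1)/2$ is odd. By the first, $\eps$ then has odd order modulo $\fq$.
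\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:division}]
If $K=\Q$, then every prime is bad and size is the usual absolute value, so we take $t$ to be an integer nearest to $c$. If $c \in \cO$, we take $t=c$.

In the remaining case, $K \neq \Q$ and $\ord_\fp(c) = -1$, so the ideal $c\fp$ is prime to $\fp$. Lemma \ref{lemma:rayclass} gives $x \in K^\times$ with $\ord_\fp(x-1) \geq 1$ such that $\fb = xc\fp$ is a product of good primes. Set $t = c - xc$. Both $c$ and $xc$ lie in $\fp^{-1}$, so $t \in \fp^{-1}$. Also $\ord_\fp(t) = \ord_\fp(1-x) - 1 \geq 0$, so in fact $t \in \cO$. Finally, $c-t = xc$ generates the fractional ideal $\fb\fp^{-1}$, so $\size{c-t} = 1/|\cO/\fp| < 1$.
\end{proof}

This finishes the proof of Theorem \ref{maintheorem:vanishing}.

\section{Detecting cycles with the class group}
\label{section:nonvanishing}

We close by proving Theorem \ref{maintheorem:nonvanishing}. In this section $K$ is an arbitrary number field.

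\p{Steinitz classes}
A projective $\cO$-module $P$ of rank $n \geq 1$ is isomorphic to $\cO^{n-1} \oplus J$ for a fractional ideal $J$. The class $\kappa(P) \in \cl(\cO)$ of $J$ is well defined, and we set $\kappa(0)=1$. The invariant $\kappa$ takes direct sums to products, and together with the rank it determines $P$ up to isomorphism \cite[\S 1]{Milnor}.

Let $\St(P)$ be the Steinberg module of the vector space $P \otimes K$. Let $\Lambda = \Z[\cl(\cO)]$, and let $I \subset \Lambda$ be the augmentation ideal. Following \cite{ChurchFarbPutman}, define a $\GL(P)$-invariant homomorphism $\pi_P\colon \St(P) \to \Lambda^{\otimes(n-1)}$ by the following rule on complete flags:
\[(V_1 \subset \cdots \subset V_{n-1}) \longmapsto \kappa(V_1 \cap P) \otimes \cdots \otimes \kappa(V_{n-1} \cap P).\]

\begin{proposition}[Church--Farb--Putman]
\label{proposition:image}
The image of $\pi_P$ contains $I^{\otimes(n-1)}$.
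\end{proposition}

\begin{proof}[Proof of Theorem \ref{maintheorem:nonvanishing}, assuming Proposition \ref{proposition:image}]
The hypothesis says that $\chi^{n-1}$ is trivial. The invariant map $\pi_{\cO^n} \otimes \Q$ thus factors through the coinvariants in \eqref{eqn:coinvariants}. Its image contains $I^{\otimes(n-1)} \otimes \Q$, which has dimension $(|\cl(\cO)|-1)^{n-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:image}]
We induct on $n$. For $n=1$, the map $\pi_P$ is the identity of $\Z$. Let $n \geq 2$, and define $\Phi\colon \Lambda^{\otimes(n-2)} \to \Lambda^{\otimes(n-1)}$ on tensors of ideal classes by
\[\Phi(a_1 \otimes \cdots \otimes a_{n-2}) = \sum_{j=0}^{n-2} (-1)^j (a_1 \otimes \cdots \otimes a_j) \otimes (a_j \otimes \cdots \otimes a_{n-2}), \qquad \text{where $a_0 = 1$}.\]
We will show that for all $y \in I^{\otimes(n-2)}$ and $a \in \cl(\cO)$, the image of $\pi_P$ contains
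\begin{equation}
\label{eqn:target}
\Phi(y) + (-1)^{n-1}\, y \otimes a.
\end{equation}
Subtracting two of these elements then gives every $y \otimes (a-a')$, and these span $I^{\otimes(n-1)}$.

Let $Q$ be projective of rank $n-1$ with $\kappa(Q)=a$. By induction, $y = \pi_Q(z)$ for some $z \in \St(Q)$. Let $\cW$ be the finite set consisting of $0$ and the subspaces that appear in the flags of $z$. These are all proper subspaces of $Q \otimes K$. Every ideal class contains infinitely many primes, by Chebotarev's theorem for the Hilbert class field. We can therefore identify $P$ with $Q \oplus \fp^{-1}$ for a prime $\fp$ with $|\cO/\fp| > |\cW|$.

\begin{claim}
There is $\ell \in P \setminus Q$ such that $\kappa((W + K\ell) \cap P) = \kappa(W \cap Q)$ for all $W \in \cW$.
\end{claim}
\begin{proof}[Proof of claim]
Each $W \cap Q$ maps to a proper subspace of $Q/\fp Q$. There are fewer than $|\cO/\fp|$ of these subspaces, so by counting, some $u \in Q$ reduces into none of them. Set $\ell = (u,1) \in Q \oplus \fp^{-1}$.

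Suppose that $w + \lambda\ell \in P$ with $w \in W$ and $\lambda \in K$. Then $\lambda \in \fp^{-1}$ and $w + \lambda u \in Q$. Let $\overline{u}$ be the image of $u$ in the torsion-free module $\overline{Q} = Q/(W \cap Q)$. We have $\lambda\overline{u} \in \overline{Q}$ and $\overline{u} \notin \fp\overline{Q}$, which forces $\ord_\fp(\lambda) \geq 0$. Thus $\lambda \in \cO$ and $w \in Q$. This shows that $(W + K\ell) \cap P = (W \cap Q) \oplus \cO\ell$, and the claim follows.
\end{proof}

For a complete flag $W_1 \subset \cdots \subset W_{n-2}$ in $Q \otimes K$, put $W_0 = 0$ and $W_{n-1} = Q \otimes K$. Send this flag to the chain
\[\sum_{j=0}^{n-1} (-1)^j\, \bigl(W_1 \subset \cdots \subset W_j \subset W_j + K\ell \subset \cdots \subset W_{n-2} + K\ell\bigr),\]
whose last term is the flag $W_1 \subset \cdots \subset W_{n-1}$. By \eqref{eqn:apartment}, the resulting linear map takes $[v_1,\ldots,v_{n-1}]$ to $[\ell,v_1,\ldots,v_{n-1}]$. It therefore takes $z$ to an element $z' \in \St(P)$. By the claim, the terms with $j \leq n-2$ contribute $\Phi(y)$ to $\pi_P(z')$. The terms with $j = n-1$ contribute $(-1)^{n-1} y \otimes a$. So $\pi_P(z')$ is the element \eqref{eqn:target}.
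\end{proof}

\end{document}
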